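# Power-law bounds on the localisation length for two interacting particles in a one-dimensional random potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous upper bounds on the localisation length $\lambda_2$ of two interacting particles (TIP) in a chain with weak box disorder, where $\lambda_2$ is defined by the decay of the Green function along the diagonal. The Hubbard interaction has arbitrary strength $U$ and varies from site to site by an arbitrarily small amount $\Delta>0$. For a Lorentzian variation we prove, at every energy, that $\lambda_2\lesssim\lambda_1+\lambda_1^2(U^2+\Delta^2)/\Delta$ up to logarithms, with $\lambda_1$ the one-particle localisation length. Hence the exponent in $\lambda_2\sim\lambda_1^{\beta}$ cannot exceed Shepelyansky's value $2$. For a box-distributed variation we prove $\beta\le7$. Both results also hold for electron-hole pairs. The case $\Delta=0$ and a matching lower bound are not obtained.

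## I. Introduction

Disorder localises every state of a single particle in one dimension. For site energies in $[-W/2,W/2]$ with small $W$, the localisation length at the band centre is $\lambda_1\approx105/W^2$. Much less is known once interactions are present [1], even if there are only two particles.

Following work of Dorokhov on bound pairs [2], Shepelyansky [3] and Imry [4] argued that a Hubbard interaction $U$ lets a pair travel a distance

$$\lambda_2\sim U^2\lambda_1^2 . \tag{1}$$

Ponomarev and Silvestrov [5] proposed instead an exponent that depends on $U$.

Numerical work has not settled the matter. Von Oppen, Wettig and Müller [6] fitted $\lambda_2=\lambda_1/2+c|U|\lambda_1^2$. Leadbeater, Römer and Schreiber [7] combined decimation with finite-size scaling and found a power law with $\beta(U)$ rising from $1$ to about $1.5$. Later studies reported exponent $2$ [8], no strong enhancement [9], and a sublinear dependence of $\lambda_2/\lambda_1$ on $U\lambda_1$ [10]. All these data have $\lambda_1$ below about $10^3$, so they cannot bound $\beta$ as $W\to0$.

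The theorems of Refs. [11,12] require strong disorder, or an interaction that is small depending on the disorder. Barrier methods for one-particle long-range models [13] reach weak disorder, but rely on very rare potential configurations. Power-law bounds are known for matrix ensembles with many independent entries per site [14,15], a structure that TIP lacks. We know of no published proof that $\beta$ is even finite.

Here we prove such bounds. We keep the box disorder and the definition of $\lambda_2$ used in Ref. [7]. Our one change is to give the interaction a random spread of width $\Delta$, which may be as small as one likes. For a Lorentzian spread we find $\beta\le2$, so that the exponent in Eq. (1) is an upper bound. For a bounded spread we find $\beta\le7$.

Section II gives the model and the precise statements. In Section III we decimate the doubly occupied sites and obtain Ohm's law as an inequality. Section IV bounds the density of pair states. These estimates are combined at fixed system size in Section V and extended to all sizes in Section VI. Section VII treats the bounded spread, and Section VIII concludes.

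## II. The model and its reduction to the diagonal

On the chain $\{1,\dots,M\}$ with hard walls let

$$H=H_0+\sum_nU_n|n,n\rangle\langle n,n|,\qquad H_0=h_1\otimes1+1\otimes h_2 . \tag{2}$$

The operator $h_i$ has hopping $-1$ and independent site energies $\epsilon^i_n$, uniform in $[-W/2,W/2]$. For TIP, $\epsilon^1=\epsilon^2$. For the interacting electron-hole problem (IEH) the two sequences are independent. All arguments below cover both cases. The $U_n$ are independent of each other and of the site energies.

We put $G=(H-E)^{-1}$, $G_0=(H_0-E)^{-1}$ and $A=\ln(1/W)$, and define

$$\frac1{\lambda_2}=\liminf_{M\to\infty}\frac{-\,\mathbb E\ln|G(11,MM)|}{M-1}.$$

**Theorem 1.** *Let $U_n$ be Lorentzian with centre $U$ and half-width $\Delta$. There is an absolute constant $W_0>0$ such that for $W\le W_0$, for $|U|,\Delta,\Delta^{-1}\le W^{-4}$, and for every real $E$,*

$$\mathbb E\,|G(11,MM)|^{1/8}\le e^{-M/L_0}\qquad(M\ge L_0), \tag{3}$$

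*where*

$$L_0=A^{21}\left(W^{-2}+\frac{U^2+\Delta^2}{\Delta}\,W^{-4}\right).$$

**Theorem 2.** *Let $U_n$ be uniform in $[U-\Delta,U+\Delta]$, with $\Delta>0$. For $W\le W_0(U,\Delta)$ and every real $E$, Eq. (3) holds with $L_0=A^{63}W^{-14}$.*

By Jensen's inequality, Eq. (3) gives $\lambda_2\le L_0/8$. By the Borel–Cantelli lemma the same decay rate holds for almost every sample.

We use two published estimates. Let $\phi^i_\alpha$ be the eigenfunctions of $h_i$ on any finite interval, and let $Q_i(x,y)=\sum_\alpha|\phi^i_\alpha(x)\phi^i_\alpha(y)|\le1$.

**(a)** For $W\le1$, $\ \mathbb E\,Q_i(x,y)\le CW^{-1}e^{-cW^2|x-y|}$. This is the Kunz–Souillard bound with its dependence on the coupling [16].

**(b)** Choose one particle in each of two configurations $\mathbf x,\mathbf y$. Average over the site energies that these two particles occupy, keeping everything else fixed. For $0<s<1$, this average of $|G(\mathbf x,\mathbf y)|^s$ is at most $C_sW^{-s}$. This is Theorem 2.1 of Ref. [11]. Its proof rests on a weak-type inequality [17] in which the rest of the Hamiltonian is arbitrary, so it applies to Eq. (2) and to $H_0$.

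Throughout, $W$ is small and $R=\lceil A^2/W^2\rceil$. Except in the induction of Section VI, all lengths are at most $W^{-20}$. The letter $\delta$ stands for any number of size at most $Ce^{-cA^2}$, which is smaller than every power of $W$. We call a random variable $X$

- *negligible* if $\mathbb P(|X|>\delta)\le\delta$;
- *moderate* if $\mathbb P(|X|>xW^{-C})\le x^{-c}$ for all $x\ge1$.

A negligible variable times a moderate one is negligible. So is a sum of $W^{-C}$ negligible variables. By (b), $\|G\|$ and $\|G_0\|$ are moderate.

We define the centre of an eigenfunction as a site where its modulus is largest. By (a), outside an event of probability $\delta$, every eigenfunction is smaller than $\delta$ at distances $R/2$ or more from its centre. Moreover

$$|G_0(\mathbf x,\mathbf y)|\le\|G_0\|\,Q_1(x_1,y_1)\,Q_2(x_2,y_2), \tag{4}$$

so $G_0(\mathbf x,\mathbf y)$ is negligible when either particle moves by $R/2$ or more.

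As in Ref. [6], we project onto the doubly occupied sites. Label the eigenstates of $H_0$ by $p=(\alpha,\alpha')$, with energies $E_p$, and put $v_p(n)=\phi^1_\alpha(n)\phi^2_{\alpha'}(n)$. Define

$$\Gamma=\sum_p\frac{v_pv_p^{T}}{E_p-E},\qquad T=(\Gamma-z)^{-1},\qquad z=\mathrm{diag}(-1/U_n). \tag{5}$$

Thus $\Gamma_{nm}=G_0(nn,mm)$, and the resolvent identity gives

$$G(\mathbf x,\mathbf y)=G_0(\mathbf x,\mathbf y)-\sum_{n,m}G_0(\mathbf x,nn)\,T_{nm}\,G_0(mm,\mathbf y). \tag{6}$$

For $n\ne m$ we have $T_{nm}=-U_nU_mG(nn,mm)$.

Both theorems will follow from a statement about samples of fixed size:

**(F)** *For $L_0\le M\le3L_0$, $a\le M/3$ and $b\ge2M/3$, the element $G(aa,bb)$ is negligible.*

## III. Decimation of the doubly occupied sites

If $U_n$ is Lorentzian, so is $z_n=-1/U_n$. Its density is $\kappa/(\pi|z-\zeta|^2)$, where

$$\zeta=-\frac1{U+i\Delta},\qquad\kappa=\mathrm{Im}\,\zeta=\frac{\Delta}{U^2+\Delta^2}.$$

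This density is the Poisson kernel at $\zeta$, the fact behind Lloyd's model [18].

In this section $T=(K-z)^{-1}$, where $K$ is any fixed real symmetric matrix with $K_{nm}=0$ for $|n-m|>R$. We assume no bound on $\|K\|$, because resonant pair states make $\Gamma$ large.

Let $J$ be a stretch of $L\ge12R$ consecutive sites. Let $f$ be the diagonal matrix which is $0$ to the left of $J$ and on its first $3R$ sites, is $1$ on its last $3R$ sites and to its right, and is linear in between. Its slope is at most $2/L$. With $\|\cdot\|_1$ the trace norm, put

$$g_J=\frac\pi\kappa\,\big\|[f,[f,K]]\big\|_1 . \tag{7}$$

**Lemma 1.** *Suppose that $N$ disjoint stretches with $g_J\le1/128$ lie between the sites $a<b$. Then $|T_{ab}|=XY$, where*

$$\mathbb E X^{1/2}\le2^{-N}(\|K\|/\kappa)^{1/2},\qquad\mathbb P(Y>x^2/\kappa)\le C/x .$$

*Proof.* Call a site *open* if $z_n$ is a fixed number in the upper half-plane. This amounts to attaching a lead, in the spirit of Büttiker's probes [19]. *Closing* a site means replacing $z_n=\zeta$ by its random real value.

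*Step 1: closing one site.* Decimate the closed sites by a Schur complement. This is almost surely possible, and it leaves a real symmetric matrix $K^O$ on the set $O$ of open sites. With $y=\mathrm{Im}\,z$, the scattering matrix

$$S=1+2i\,y^{1/2}T_{OO}\,y^{1/2}=\frac{\tilde K+i}{\tilde K-i},\qquad\tilde K=y^{-1/2}(K^O-\mathrm{Re}\,z)\,y^{-1/2},$$

is unitary and symmetric. Closing $m$ is a rank-one perturbation, and it gives

$$S'_{jk}=S_{jk}+\frac{w\,S_{jm}S_{mk}}{1-wS_{mm}},\qquad w=\frac{z_m-\zeta}{z_m-\bar\zeta}.$$

The variable $w$ is uniform on the unit circle. Put $C_{jk}=|S_{jk}|^2$. Expanding in powers of $w$ and using unitarity, we obtain

$$\mathbb E\,C'_{jk}=C_{jk}+\frac{C_{jm}C_{mk}}{\sum_{l\ne m}C_{ml}} . \tag{8}$$

If the denominator vanishes, the site is decoupled and the last term is absent.

Equation (8) is the star-mesh rule for resistor networks. Consider the dissipation $\mathcal D=\frac12\sum_{j,k\in O}C_{jk}(f_j-f_k)^2$. Then

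$$\mathbb E\,\mathcal D'=\mathcal D-\sum_{j\neq m}C_{jm}(f_j-f_m)^2+\min_x\sum_{j\ne m}C_{jm}(f_j-x)^2\le\mathcal D . \tag{9}$$

*Step 2: a sum rule.* In terms of the Hilbert–Schmidt norm, $\mathcal D=\frac12\|[f,S]\|_2^2$. Let $k_i$ be the eigenvalues of $\tilde K$, and put $\theta_i=\arctan k_i$. The eigenvalues $s_i$ of $S$ satisfy

$$|s_i-s_j|^2=4\sin^2(\theta_i-\theta_j)\le4(\theta_i-\theta_j)(k_i-k_j).$$

As in the $f$-sum rule, it follows in the eigenbasis of $\tilde K$ that

$$\mathcal D\le2\sum_{i,j}|f_{ij}|^2(\theta_i-\theta_j)(k_i-k_j)=2\,\mathrm{tr}\big(\arctan\tilde K\;[f,[f,\tilde K]]\big)\le\pi\big\|[f,[f,\tilde K]]\big\|_1 . \tag{10}$$

*Step 3: closing a stretch.* Write $T_{aa}=-1/(\mu+z_a)$. The function $\mu$ does not depend on $z_a$. It is analytic in the other open $z_n$, and $\mathrm{Im}\,\mu\ge0$.

Start with $z_n=\zeta$ for all $n\ne a$, so that $\mathrm{Im}\,\mu\le\|K\|^2/\kappa$. Close all sites other than $a$ and $b$, from left to right. By the Poisson formula, no step increases the mean of a non-negative superharmonic function of $\mu$. This applies in particular to $(\mathrm{Im}\,\mu)^{1/4}$.

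Let $\mu_0$ be the value of $\mu$ on arrival at one of the stretches $J$, and condition on the sites already closed. If $\mathrm{Im}\,\mu_0=0$, then $\mathrm{Im}\,\mu$ remains zero. Otherwise open the site $a$ with $z_a=-\bar\mu_0$. Then

$$S_{aa}=r=\frac{\mu-\mu_0}{\mu-\bar\mu_0},\qquad\frac{\mathrm{Im}\,\mu}{\mathrm{Im}\,\mu_0}=\frac{1-|r|^2}{|1-r|^2}.$$

On arrival, the closed sites and the site $a$ couple only to sites where $f=0$. Hence $[f,[f,\tilde K]]=[f,[f,K]]/\kappa$, and Eq. (10) gives $\mathcal D\le g_J$.

Once $J$ is closed, $f=1$ on all open sites except $a$, so $\mathcal D=1-|r|^2$. Equation (9) therefore yields

$$\mathbb E\,(1-|r|^2)\le g_J . \tag{11}$$

Next we use Kolmogorov's device. We have $|1-r|^{-2/3}\le2\,\mathrm{Re}\,(1-r)^{-2/3}$. The right-hand side is harmonic and starts from the value $2$, so $\mathbb E|1-r|^{-2/3}\le2$. Hölder's inequality now gives

$$\mathbb E\,(\mathrm{Im}\,\mu/\mathrm{Im}\,\mu_0)^{1/4}\le g_J^{1/4}\,2^{3/4}\le\tfrac12 .$$

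*Step 4: the last two sites.* Let $\hat K$ be the final $2\times2$ matrix on $\{a,b\}$. Put

$$X=\frac{|\hat K_{ab}|}{|\hat K_{bb}-\zeta|}=\Big(\frac{\mathrm{Im}\,\mu}\kappa\Big)^{1/2},\qquad Y=|T_{aa}|\,\frac{|\hat K_{bb}-\zeta|}{|\hat K_{bb}-z_b|}.$$

With $a$ and $b$ closed, $|T_{ab}|=XY$. Step 3 gives the bound on $X$. Integration over $z_a$ shows that $|T_{aa}|>x/\kappa$ has probability at most $C/x$. Integration over $z_b$ shows that the last ratio exceeds $x$ with probability at most $C/x$. ∎

As a test, take $K$ to be nearest-neighbour hopping. Then $g_J\le C/(\kappa L)$, and the lemma bounds the localisation length by $C/\kappa$. This is the known order for the weakly disordered Lloyd chain [20].

## IV. The density of pair states

To estimate $g_J$ we need the sum

$$\Theta_J=\sum_p\frac{\|v_p\|^2}{|E_p-E|},$$

taken over the eigenstates of $H_0$ on the isolated stretch $J$. The usual Wegner estimate [21] would lose a factor $1/W$, which would spoil the exponent $2$. We avoid this loss by shifting many site energies at once. Collective deformations of the disorder were used for band matrices in Ref. [14].

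Write each independent site energy as $\frac W2\omega_j$, and define

$$\omega_j^{\,t}=\omega_j+t_j(1-|\omega_j|). \tag{12}$$

For real $|t_j|<1$ this maps $[-1,1]$ onto itself. For $\mathrm{Im}\,t_j<0$ it adds absorption.

**Lemma 2.** *Let the $t_j$ be real, with $\tau=(\sum_jt_j^2)^{1/2}\le1/A$. If $0\le F\le1$, then*

$$e^{-2A\tau}\,\mathbb EF(\omega^t)-\delta\le\mathbb EF(\omega)\le e^{2A\tau}\,\mathbb EF(\omega^t)+\delta .$$

*Proof.* We have $\mathbb EF(\omega)=\mathbb E[\mathcal JF(\omega^t)]$, with Jacobian $\mathcal J=\prod_j(1-t_j\,\mathrm{sgn}\,\omega_j)$. By Hoeffding's inequality, $|\ln\mathcal J|\le2A\tau$ outside an event of probability $\delta$. That event contributes only $\delta$, since $\mathbb E\mathcal J^2\le2$. ∎

**Lemma 3.** *If $|J|>2R$, then $\mathbb P(\Theta_J>A^{13}|J|)\le C/A$ for every $E$.*

*Proof.* Choose $\eta=W^{C}$ with $C\geq10$ so large that $\mathbb P(\|G_0\|>1/\eta)\le W$. We shall prove that for all real $E'$ and all $n\in J$,

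$$\mathbb E\,\mathrm{Im}\,\langle n,n|(H_0-E'-i\eta)^{-1}|n,n\rangle\le CA^{11}. \tag{13}$$

The levels in any energy interval of length $\eta$ then have mean total weight $\sum v_p(n)^2$ at most $CA^{11}\eta$. Summing over such intervals, the terms of $\Theta_J$ with $\eta\le|E_p-E|\le1$ have mean at most $CA^{12}|J|$. The terms with $|E_p-E|>1$ add up to at most $|J|$. Markov's inequality then gives the lemma.

*Step 1: creating absorption.* By reflection we may assume $n+R\in J$. Apply Eq. (12) at the sites $n+j$, $1\le j\le R$, with $t_j=t/\sqrt j$. Lemma 2 applies for $|t|\le A^{-2}$.

Average over $t$ with a Lorentzian of half-width $A^{-2}$, which gives this range weight $1/2$. By the Poisson formula, the left-hand side of Eq. (13) is at most $\delta$ plus four times its value at $t=-iA^{-2}$. At that point $h_i$ is replaced by $h_i-i\gamma$, with

$$\gamma_{n+j}=\tfrac12WA^{-2}j^{-1/2}(1-|\omega_{n+j}|).$$

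In the time domain the two-particle propagator is a product. The Cauchy–Schwarz inequality and Plancherel's theorem therefore bound the matrix element by

$$\frac1{4\pi}\sum_i\int|g_i(e)|^2\,de,\qquad g_i(e)=\langle n|(h_i-i\gamma-e-i\eta/2)^{-1}|n\rangle .$$

Put $\nu_0=A^2W^{2/3}$ and $\nu=\max(|4-e^2|^{1/2},\nu_0)$. We claim that for each $|e|\le3$, outside an event of probability $\delta$,

$$|g_i(e)|\le CA^5/\nu . \tag{14}$$

We always have $|g_i|\le2/\eta$, and $|g_i|\le1/(|e|-5/2)$ for $|e|>3$. Since $\int de/\nu^2\le CA$, Eq. (14) implies Eq. (13).

From now on we drop the index $i$. We write $\psi(j)$ for the entry at $n+j$ of column $n$ of this resolvent, so that $\psi(0)=g$.

*Step 2: energies with $|e|\le2$ or $\nu=\nu_0$.* Let $l=\lfloor\nu^2/(W^2A^6)\rfloor\le R$. Note that $l\le1/\nu_0$ when $\nu=\nu_0$.

The solutions of the clean chain at energy $e$ are sinusoids, or exponentials varying by a bounded factor on $[0,l]$, or their degenerate limits. From their explicit form, every clean solution $\psi_0$ obeys

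$$\sum_{j=1}^l|\psi_0(j)|^2\ge c\,l\,\|\psi_0\|_\infty^2 ,$$

with the supremum taken over $[0,l]$. The clean solution $s$ with $s(0)=0$ and $s(1)=1$ obeys $\|s\|_\infty\le C/\nu$.

Any solution $\chi$ of the disordered equation satisfies

$$\chi(j)=\chi_0(j)+\sum_{0<k<j}s(j-k)\,(\epsilon_{n+k}-i\gamma_{n+k}-i\eta/2)\,\chi(k),$$

where $\chi_0$ is the clean solution with the same values at $0$ and $1$. Take $\chi_0$ non-random with $\|\chi_0\|_\infty=1$, and stop the sum when $|\chi|$ first exceeds $2$.

For each $j$, the terms containing $\epsilon$ form a martingale. Its squared increments sum to at most $ClW^2/\nu^2\le CA^{-6}$. The other terms sum to at most $CA^{-5}$. By Azuma's inequality, outside an event of probability $\delta$ the sum is never stopped and $\|\chi-\chi_0\|_\infty\le1/A$.

Apply this to an Auerbach basis of the two-dimensional space of clean solutions. By linearity,

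$$\|\psi-\psi_0\|_\infty\le(2/A)\|\psi_0\|_\infty$$

for the actual, random, initial values of $\psi$.

Now apply Hoeffding's inequality to the $2\times2$ Gram matrix of the same basis. It shows that the weights $1-|\omega_{n+j}|$ may be replaced by their mean $1/2$, at a cost $o(l)\|\psi_0\|^2_\infty$. Hence

$$|g|\ge\mathrm{Im}\,g\ge\sum_{j=1}^l\gamma_{n+j}|\psi(j)|^2\ge cWA^{-2}\sqrt l\,|g|^2\ge cA^{-5}\nu|g|^2 ,$$

which is Eq. (14).

*Step 3: energies with $2<|e|\le3$ and $\nu>\nu_0$.* Cut $J$ into pieces of length between $1/\nu_0$ and $3/\nu_0$. Outside an event of probability $\delta$, all partial sums of $\epsilon$ within a piece are at most $AW\nu_0^{-1/2}=\nu_0/A^2$.

Put $\varphi=|\psi|$, extended by zero outside $J$. Summation by parts in each piece gives

$$\Big|\sum\epsilon\,\varphi^2\Big|\le CA^{-2}\big(\|\nabla\varphi\|^2+\nu_0^2\|\varphi\|^2\big).$$

The clean part of $\langle\psi|h-e|\psi\rangle$ has modulus at least $\|\nabla\varphi\|^2+(|e|-2)\|\varphi\|^2$, and $|e|-2\ge\nu^2/5$. Therefore

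$$|g|\ge|\langle\psi|h-e|\psi\rangle|\ge c\big(\|\nabla\varphi\|^2+\nu^2\|\varphi\|^2\big)\ge c\nu|g|^2 ,$$

which again gives Eq. (14). ∎

## V. The TIP problem at fixed system size

We now prove (F) for Theorem 1. Let $K$ be obtained from $\Gamma$ by deleting the entries with $|n-m|>R$. By Eq. (4), $\|\Gamma-K\|$ is negligible.

The $z_n$ have density at most $1/(\pi\kappa)$. By the Wegner estimate [21], the norms of $(\Gamma-z)^{-1}$ and $(K-z)^{-1}$ each exceed $x$ with probability at most $CM/(\kappa x)$. Both norms are thus moderate, and the two inverses differ negligibly.

Put $L=\lceil A^{18}(W^{-2}+W^{-4}/\kappa)\rceil$. The middle third of the chain contains at least $A^3/4$ disjoint stretches $J$ of length $L$.

Let $\Gamma^J$ be the matrix (5) for the isolated stretch. By the resolvent identity and Eq. (4), $\Gamma_{nm}-\Gamma^J_{nm}$ is negligible when $n$ and $m$ are at distance at least $R$ from the ends of $J$. Only such entries occur in

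$$[f,[f,K]]_{nm}=(f_n-f_m)^2K_{nm}.$$

We may therefore replace $K$ by $\Gamma^J$ in Eq. (7), with negligible error.

Up to a negligible tail, each $v_p$ is supported within distance $R$ of some site $x_p$. With $\tilde f=f-f_{x_p}$,

$$[f,[f,v_pv_p^T]]=\tilde f^2v_pv_p^T-2\tilde fv_p(\tilde fv_p)^T+v_p(\tilde f^2v_p)^T .$$

The trace norm of this matrix is at most $16(R/L)^2\|v_p\|^2$ plus a negligible term. Hence, outside an event of probability $\delta$,

$$g_J\le\frac{16\pi R^2}{\kappa L^2}\,\Theta_J+\delta . \tag{15}$$

When $\Theta_J\le A^{13}L$, this gives

$$g_J\le\frac{CA^{17}W^{-4}}{\kappa L}+\delta\le\frac CA .$$

Thus the mean transmission (11) obeys Ohm's law as an upper bound, with a conductivity of order $\lambda_1^2/\kappa$ up to logarithms.

The variables $\Theta_J$ of disjoint stretches are independent. By Lemma 3, outside an event of probability $\delta$, at least $A^2$ stretches have $g_J\le1/128$. We fix the site energies and apply Lemma 1. Since $\|K\|$ is moderate, $T_{ab}$ is negligible. So is $G(aa,bb)=-z_az_bT_{ab}$, which proves (F).

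## VI. Scaling to infinite system size

We show that (F) implies Eq. (3), for either distribution of $U_n$. The argument adapts the rescaling inequality of Aizenman and Warzel [11].

Put $s=1/8$ and $d(\mathbf x)=|x_1-x_2|$. Insert Eq. (4) into

$$G(\mathbf x,\mathbf y)=G_0(\mathbf x,\mathbf y)-\sum_nG(\mathbf x,nn)\,U_n\,G_0(nn,\mathbf y),$$

and into the transposed identity. Then apply Hölder's inequality to the four factors $G$, $U_n$, $\|G_0\|$ and $Q_1Q_2$. By (a) and (b), on a chain of any length $L$,

$$\mathbb E|G(\mathbf x,\mathbf y)|^s\le(L/W)^C\exp\Big[-cW^2\min\big\{|\mathbf x-\mathbf y|_\infty,\ \max(d(\mathbf x),d(\mathbf y))\big\}\Big]. \tag{16}$$

Let $B(M)$ be the maximum of $\mathbb E|G(\mathbf x,\mathbf y)|^s$ over configurations such that $\mathbf x$ has a particle at $1$, $\mathbf y$ has a particle at $M$, and $d(\mathbf x),d(\mathbf y)\le M/4$. We claim that

$$B(M)\le(W/M)^3e^{-(M+2)/L_0}\qquad(M\ge L_0). \tag{17}$$

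For $M\le3L_0$, every term of Eq. (6) is negligible by Eq. (4) or by (F). Since (b) bounds the moment of order $1/2$, we get $B(M)\le\delta$. This proves Eq. (17) in that range.

For $M>3L_0$, put $L=\lfloor(M-1)/2\rfloor$. Let $G_-$ and $G_+$ be the Green functions of the first and the last $L$ sites of the chain. Two uses of the resolvent identity give

$$G(\mathbf x,\mathbf y)=\sum G_-(\mathbf x,\mathbf u)\,G(\mathbf u',\mathbf v')\,G_+(\mathbf v,\mathbf y).$$

Here $(\mathbf u,\mathbf u')$ and $(\mathbf v,\mathbf v')$ each run over the $2L$ bonds that leave the corresponding square.

The configurations $\mathbf u'$ and $\mathbf v'$ have particles at $L+1$ and $M-L$, respectively. Neither $G_-$ nor $G_+$ depends on the site energies there. By (b), averaging over those energies replaces the middle factor by $CW^{-s}$. The two outer factors are independent.

Each outer factor either occurs in the definition of $B(L)$, or obeys Eq. (16) with the minimum at least $L/4$. In the second case it is bounded by the right-hand side of Eq. (17) at length $L$, because $L\ge L_0\ge A^3/W^2$. By induction,

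$$B(M)\le CW^{-s}L^2\,(W/L)^6\,e^{-2(L+2)/L_0}.$$

Since $M\le2L+2$, this proves Eq. (17), and hence Eq. (3). Theorem 1 follows.

## VII. Box-distributed interactions

It remains to prove (F) for Theorem 2. Constants may now depend on $U$ and $\Delta$.

Equation (8) is no longer available. Instead we use collective shifts of the site energies as random phases, and show that the reflections from successive stretches add. This is a rigorous version of the random-phase argument of Anderson, Thouless, Abrahams and Fisher [22].

We allow the variables $\epsilon^i_n$ and $U_n$ to have non-positive imaginary parts. Put

$$\psi=G|a,a\rangle,\qquad\mu=\psi(a,a),\qquad\rho(\mu,\mu')=\frac{|\mu-\mu'|}{|\mu-\bar\mu'|}.$$

Then $\mathrm{Im}\,\mu=-\langle\psi|\mathrm{Im}\,H|\psi\rangle$ is the absorbed flux. For a reference point $\mu_0$ in the upper half-plane, let $r=(\mu-\mu_0)/(\mu-\bar\mu_0)$ as before.

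Define $V(L)=\inf\mathbb E|r|^2$, where the average is over the variables in a stretch $J$ of $L$ sites to the right of $a$. The infimum runs over

- all $\mu_0$, all $M\le W^{-20}$, and all positions of $a$ and $J$;
- all real values of the variables to the left of $J$;
- all real or absorbing values of the variables to the right of $J$.

We require only that $G$ exists almost surely. By conditioning, $V$ is non-decreasing.

**Lemma 4.** $V(20R)\ge cA^{-38}W^{12}$.

*Proof.* We may assume $\mathbb E|r|^2\le1/16$. Then $|r|\le1/2$ with probability at least $3/4$.

*Step 1: the amplitude in $J$.* Let $N_n$ be the number operator that multiplies a site energy $\epsilon_n$, with $n\in J$. Replace $\epsilon_n$ by $\epsilon_n-iy$, and differentiate the flux identity at $y=0$. With primes denoting $\partial/\partial\epsilon_n$, this gives

$$\frac{\langle\psi|N_n|\psi\rangle}{\mathrm{Im}\,\mu}\le\frac{2|r'|}{1-|r|^2}+2\max_{\mathbf x}\Big|\frac{\psi'(\mathbf x)}{\psi(\mathbf x)}\Big| ,$$

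where components that vanish identically are omitted.

Both $r$ and $\psi(\mathbf x)$ are ratios of polynomials of degree at most $2M$ in $\epsilon_n$. Their logarithmic derivatives are at most $4M$ divided by the distance to the nearest zero or pole, so they are moderate. Let $\|\psi\|_J^2$ be the weight of $\psi$ on configurations with a particle in $J$. Outside an event of probability $W$,

$$|r|\le1/2\quad\text{implies}\quad\|\psi\|_J^2\le W^{-C}\,\mathrm{Im}\,\mu . \tag{18}$$

*Step 2: the flux passes through the diagonal.* Let $J'$ be $J$ without its two end sites. With probability $1-o(1)$, the eigenfunctions on $J'$ are localised as in Section II, all $|E_p-E|$ are at least $W^C$, and $\Theta_{J'}\le20A^{13}R$. We work on this event.

Let $\Pi_i$ project onto the sites to the left of $J'$ together with the eigenfunctions of $h_i$ on $J'$ that are centred in its left half. Put $\Pi=\Pi_1\otimes\Pi_2$. This projection fixes $|a,a\rangle$ and annihilates all absorbing configurations. The commutator $[\Pi_i,h_i]$ is supported in $J$ and has norm at most $\delta$.

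The imaginary part of $\langle\psi|\Pi(H-E)|\psi\rangle=\bar\mu$ therefore gives

$$\mathrm{Im}\,\mu\le\Big|\mathrm{Im}\sum_nU_n\,\overline{(\Pi\psi)(n,n)}\,\psi(n,n)\Big|+\delta\|\psi\|_J^2 .$$

Sites outside $J'$ contribute nothing to this imaginary part. In the first quarter of $J'$ we have $\Pi|n,n\rangle=|n,n\rangle$ up to $\delta$, and in the last quarter $\Pi|n,n\rangle=0$ up to $\delta$. So only the middle half matters.

There we expand $\Pi\psi$ in the pair states $p$ of $J'$. Up to $\delta\|\psi\|_J$, only states with both centres within $R$ of the middle half contribute. Their amplitudes $\psi_p$ obey

$$(E_p-E)\,\psi_p=-\sum_mv_p(m)\,U_m\,\psi(m,m)+O(\delta\|\psi\|_J).$$

By the Cauchy–Schwarz inequality,

$$\mathrm{Im}\,\mu\le C\,\Theta_{J'}\sum_{n\in J}|\psi(n,n)|^2+\delta\|\psi\|_J^2 . \tag{19}$$

*Step 3: varying the interaction.* Since $\partial\mu/\partial U_n=-\psi(n,n)^2$, we have

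$$X_n:=\Big|\frac{\partial r}{\partial U_n}\Big|=\frac{(1-|r|^2)\,|\psi(n,n)|^2}{2\,\mathrm{Im}\,\mu}.$$

By Eqs. (18) and (19), $\sum_{n\in J}X_n\ge x_0:=c/(A^{13}R)$ with probability at least $1/2$.

As a function of a single $U_n$, $r$ is a Möbius map. Therefore

$$|r(u)-r(\tilde u)|^2=X_n(u)\,X_n(\tilde u)\,|u-\tilde u|^2 .$$

Integrate over all $u$ and $\tilde u$ in the set $\{X_n\ge x\}$. If this set has probability $P$, the integral is at least $cx^2P^4$, and it is at most twice the mean of $|r|^2$. Averaging over the other variables gives

$$\mathbb P(X_n\ge x)\le Cx^{-1/2}(\mathbb E|r|^2)^{1/4}.$$

Truncating each $X_n$ at $x_0$ and using Markov's inequality, we find

$$\tfrac12\le CR\,x_0^{-1/2}(\mathbb E|r|^2)^{1/4}.$$

Thus $\mathbb E|r|^2\ge cA^{-26}R^{-6}$. ∎

We next introduce the random phases. A *block* consists of $\ell=\lceil A^{22}/W^2\rceil$ consecutive sites to the right of $a$. We shift all its site energies as in Eq. (12), with a common $t$. We take $t$ to be Lorentzian, with centre $0$ and half-width $\eta$, where now

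$$\sigma=A^{-3}\ell^{-1/2},\qquad\eta=A^{-6}\sigma .$$

The range $|t|<\sigma$ has probability $1-O(A^{-6})$. In this range Lemma 2 holds with factors $1+O(A^{-2})$.

If $G$ exists at $t=0$, it exists for all $\mathrm{Im}\,t<0$. Indeed, a null vector must vanish wherever there is absorption, so it would also be a null vector at $t=0$.

**Lemma 5.** *Let $t=-i\eta$. Outside a set of block variables of probability $\delta$, any two choices of the variables to the right of the block give values $\mu,\tilde\mu$ with*

$$|\mu-\tilde\mu|\le\delta\,(\mathrm{Im}\,\mu\;\mathrm{Im}\,\tilde\mu)^{1/2}.$$

*Proof.* Let $P_n$ be the weight of $\psi$ on the layer $\max(x_1,x_2)=n$. Let $\Phi_n\le\mathrm{Im}\,\mu$ be the flux absorbed beyond this layer. It equals the current between layers $n$ and $n+1$, so $\Phi_n\le P_n+P_{n+1}$.

Outside an event of probability $\delta$, the block contains $c\ell$ disjoint pairs $(n,n+1)$ on which all $|\omega|\le1/2$. Both layers of such a pair have absorption at least $\gamma=W\eta/4$. Hence

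$$\Phi_{n-1}\ge\Phi_{n+1}+\gamma(P_n+P_{n+1})\ge(1+\gamma)\,\Phi_{n+1}.$$

Since $\gamma\ell\ge A^2/4$, the last pair has $P_n+P_{n+1}\le\delta\,\mathrm{Im}\,\mu$. The same bound holds for the second solution. By Green's formula, $\mu-\tilde\mu$ is, up to sign, the Wronskian of the two solutions between these layers. The Cauchy–Schwarz inequality finishes the proof. ∎

**Lemma 6.** *If $V(L)\ge V$, then $V(2L+\ell)\ge2V(1-\sqrt V)(1-CA^{-2})-\delta$.*

*Proof.* Divide the stretch into $J_1$, a block, and $J_2$, with $|J_1|=|J_2|=L$. Let $\mu_t$ and $r_t$ be the values with the block shifted by $t$. Let $\mu_*$ and $r_*$ be the values at $t=-i\eta$, with the variables in $J_2$ replaced by an independent copy.

The function $\varphi(t)=r_t-r_*$ is analytic and bounded by $2$ in the lower half-plane. By Lemma 5, $\varphi(-i\eta)$ is negligible.

We must remove the Lorentzian tails, where Lemma 2 fails. For this we use

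$$\chi(t)=\exp\Big(-\frac{iA^2}\pi\ln\frac{\sigma+t}{\sigma-t}\Big).$$

This function is analytic and bounded by $1$ in the lower half-plane. On the real axis, $|\chi|=e^{-A^2}$ for $|t|>\sigma$, while $|\chi-1|\le\min(2,CA^2|t|/\sigma)$ for $|t|<\sigma$.

Let $\mathbb E_t'$ denote the Lorentzian integral over $|t|<\sigma$. Then $\mathbb E'_t|\chi-1|^2\le CA^{-4}$. The Poisson formula for $\varphi\chi$ gives

$$|\mathbb E'_t\varphi|\le CA^{-2}\big(\mathbb E'_t|\varphi|^2\big)^{1/2}+|\varphi(-i\eta)|+\delta .$$

The cross term in $|r_*+\varphi|^2$ thus produces only a small relative error. Together with Lemma 2 this yields

$$\mathbb E|r|^2\ge(1-CA^{-2})\,\mathbb E\,\mathbb E'_t\big(|r_*|^2+|\varphi|^2\big)-\delta .$$

Averaging over $J_1$ gives $q^2:=\mathbb E|r_*|^2\ge V$. Next, $|\varphi|\ge(1-|r_*|)\,\rho(\mu_t,\mu_*)$, and $\mu_*$ does not depend on the variables in $J_2$. Averaging over $J_2$ at fixed real $t$, with $\mu_*$ as reference point, gives $\mathbb E|\varphi|^2\ge V(1-2q)$.

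Finally, $q^2+V(1-2q)\ge2V(1-\sqrt V)$ whenever $q\ge\sqrt V$. ∎

We iterate Lemma 6, starting at length $\ell$ with the bound of Lemma 4. While the lower bound is below $1/100$, each step multiplies it by at least $1.7$. So there are $O(A)$ steps, and the product of all the loss factors is bounded below by a positive constant. The bound therefore grows in proportion to the length, and

$$V(L_*)\ge1/100\qquad\text{for some }L_*\le CA^{60}W^{-14}. \tag{20}$$

We can now prove (F). Replace $U_b$ by $U_b-i$. In the middle third of the chain place $N=\lceil A^2\rceil$ cells, numbered from the left. Each cell consists of a block followed by a stretch of length $L_*$. Let $\mu_k$ be the value of $\mu$ when the blocks of cells $k,\dots,N$ have $t=-i\eta$. We claim that

$$\mathbb E\sqrt{\mathrm{Im}\,\mu_{k+1}}\le(1-c)\,\mathbb E\sqrt{\mathrm{Im}\,\mu_k}+\delta . \tag{21}$$

The average of $|\mu|^{1/2}$ over $U_a$ is bounded, because $1/\mu-U_a$ does not depend on $U_a$. So Lemma 2 lets us shift block $k$ by a Lorentzian $t$, at the cost of a factor $1+CA^{-2}$ and an error $\delta$. Call the resulting value $\mu(t)$.

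If $\mathrm{Im}\,\mu_k=0$, then $\mathrm{Im}\,\mu(t)$ vanishes identically. Otherwise put

$$w(t)=\frac{\mu(t)-\mathrm{Re}\,\mu_k}{i\,\mathrm{Im}\,\mu_k},$$

so that $\mathrm{Re}\,w\ge0$ and $w(-i\eta)=1$. The positive harmonic function

$$\Lambda(w)=\tfrac14(1+\mathrm{Re}\,w)+\tfrac12\mathrm{Re}\sqrt w$$

has mean at most $1$ over $t$. Moreover

$$\Lambda(w)-\sqrt{\mathrm{Re}\,w}=\tfrac14\big(1-\sqrt{\mathrm{Re}\,w}\big)^2+\tfrac12\big(\mathrm{Re}\sqrt w-\sqrt{\mathrm{Re}\,w}\big).$$

Both terms on the right are non-negative, and their sum tends to zero only as $w\to1$. The sum is therefore at least some $c>0$ whenever $\rho(\mu(t),\mu_k)=|w-1|/|w+1|\ge1/20$.

Now average over the stretch in cell $k$. By Lemma 5, its variables move $\mu_k$ by at most $\delta$ in the distance $\rho$. In particular they change $\mathrm{Im}\,\mu_k$ by at most a factor $1+\delta$. By Eq. (20), $\rho(\mu(t),\mu_k)\ge1/20$ has probability at least $1/200$. This proves Eq. (21).

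Iterating Eq. (21) shows that $\sqrt{\mathrm{Im}\,\mu_{N+1}}$ is negligible. Only the absorber at $b$ is present in $\mu_{N+1}$. The resolvent identity then gives, for the original Hamiltonian,

$$|G(aa,bb)|=\sqrt{\mathrm{Im}\,\mu_{N+1}}\;\big|1-iG(bb,bb)\big| .$$

The last factor is moderate, so (F) holds. Section VI now gives Theorem 2.

## VIII. Conclusions

We have bounded the infinite-sample localisation length of an interacting pair by a power of $\lambda_1$. The bounds hold for TIP and IEH, for any strength of the interaction, and at every energy including the band centre.

For a Lorentzian spread of any fixed width,

$$\limsup_{W\to0}\frac{\ln\lambda_2}{\ln\lambda_1}\le2 .$$

For $\Delta=|U|$, Theorem 1 reads $\lambda_2\lesssim\lambda_1+|U|\lambda_1^2$ up to logarithms, which is the form fitted in Ref. [6]. Theorem 2 shows that a power-law bound does not depend on Lorentzian tails. We do not expect its exponent $7$, or any of our powers of the logarithm, to be optimal.

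Two limitations remain. First, we give no lower bound, so our results do not decide between the values $\beta\lesssim1.5$ of Ref. [7] and $\beta=2$. Second, the proofs need $\Delta>0$ and so do not cover the strictly uniform interaction used in the simulations. The derivative of $\mu$ with respect to $U_n$ is a single square, whereas its derivative with respect to a site energy is a sum of complex squares, which may cancel. Lemmas 5 and 6 do not use the randomness of $U_n$, so the essential missing step at $\Delta=0$ is a power-law substitute for Lemma 4.
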